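# A short proof of Fiebig's localization theorem for Verma flags

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiebig proved that the structure functor is an exact equivalence between the modules with a Verma flag in a deformed non-critical block of category $\mathcal O$ and a category of modules over the structure algebra of the moment graph. We give a direct proof. A descent lemma yields full faithfulness at once, and it reduces essential surjectivity to the classical embeddings of Verma modules. We use neither the Struktursatz, nor the Endomorphismensatz, nor sheaves on moment graphs. The description of projectives by Braden–MacPherson sheaves follows afterwards.

## 1. The theorem

Let $\mathfrak g\supset\mathfrak b\supset\mathfrak h$ be a complex symmetrizable Kac–Moody algebra with its Borel and Cartan subalgebras. Let $R$ be the localization of $S(\mathfrak h)$ at $0\in\mathfrak h^*$, with maximal ideal $\mathfrak m$, residue field $\mathbb C$ and fraction field $Q$. Tensor products are over $R$. The letter $\mathfrak p$ always denotes a prime of height one, so $R=\bigcap_{\mathfrak p}R_{\mathfrak p}$.

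**Representations.** Let $\Lambda\subset\mathfrak h^*$ be the set of highest weights of a block outside the critical hyperplanes. It is a dot-orbit of its integral Weyl group $W_\Lambda$, and it carries the usual order on weights.

Let $\mathcal O$ be the abelian category of modules in the $R$-deformed block whose weights are bounded above by some $\nu$. We write $\mathcal O^{\le\nu}$ when $\nu$ is fixed. No finite generation is required, so these categories are stable under $-\otimes T$ for every $R$-module $T$.

For $x\in\Lambda$, let $M(x)$ be the deformed Verma module and $L(x)$ its simple quotient. Let $\mathcal M\subset\mathcal O$ be the exact subcategory of modules with a finite Verma flag.

**The moment graph.** Its vertices are the elements of $\Lambda$. Distinct vertices $x,y$ are joined by an edge if $y=s_\beta.x$ for a reflection $s_\beta\in W_\Lambda$.

Let $c_x\in\mathfrak h\subset R$ correspond to $x\in\mathfrak h^*$ under the invariant form. For an edge as above, $c_x-c_y$ is a nonzero multiple of the coroot $\beta^\vee$, and we take it as the label. The structure algebra is
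$$Z=\Big\{(z_x)\in\prod_{x\in\Lambda}R\ :\ z_x\equiv z_y \bmod (c_x-c_y)\text{ for every edge }\{x,y\}\Big\}.$$
It contains the element $c=(c_x)$, whose entries are distinct. Let $R(x)$ denote $R$ with $z\in Z$ acting by $z_x$.

A *lattice* is a $Z$-module $X$, finitely generated and torsion free over $R$, on which $Z$ acts through finitely many coordinates. The eigenspaces of $c$ give a decomposition $X\otimes Q=\bigoplus_xX_Q^x$, where $z$ acts on $X_Q^x$ by $z_x$. The *support* of $X$ is $\{x:X^x_Q\ne0\}$.

For $I\subset\Lambda$, let $X^I$ be the image of $X$ in $\bigoplus_{x\in I}X^x_Q$. It is the unique torsion-free quotient that is supported in $I$ and has kernel supported outside $I$. We write $X^x$ for $X^{\{x\}}$.

Call $I$ *open* if it is downward closed. Let $\mathcal V$ be the category of lattices $X$ such that $X^I$ is $R$-free for all open $I$. A sequence $X_1\to X_2\to X_3$ in $\mathcal V$ is *short exact* if $0\to X_1^I\to X_2^I\to X_3^I\to0$ is exact for all open $I$.

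Fiebig defines the structure functor $\mathbb V$ when $\Lambda$ has a smallest or a largest element, and we assume throughout that it has one. The definition is recalled in §2. No regularity, integrality or finiteness is assumed.

**Theorem A** (Fiebig [F3, Theorem 7.1]). *The functor $\mathbb V:\mathcal M\to\mathcal V$ is an equivalence. A sequence in $\mathcal M$ is short exact if and only if its image is.*

**Theorem B** (Fiebig [F3]). *Localization embeds $\mathcal V$ as a full subcategory of the sheaves on the moment graph. The indecomposable projectives of $\mathcal O^{\le\nu}$ correspond to the Braden–MacPherson sheaves on $\{x\in\Lambda:x\le\nu\}$.*

### Previous work and what is new

The only proof of Theorem A known to me is Fiebig's; see [F4, J] for expositions of the subject. It imports three results from [F1, F2]:

- the full faithfulness of $\mathbb V$ (the Struktursatz);
- the endomorphism ring of the antidominant projective (the Endomorphismensatz);
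- the explicit structure of the blocks with two weights.

It then develops localization and flabby sheaves, proves a local criterion for projectivity, and verifies that criterion for the images of projective modules. Finally it constructs an inverse functor by Morita theory.

What is new here is the proof of Theorem A, which needs none of these results. An object of $\mathcal V$ is built one vertex at a time, by gluing along maps into $Q/R$. We show that these gluing maps lift to $\mathfrak g$-modules (Proposition 3), and then perform the same gluing in $\mathcal O$.

Two ingredients are old. Reduction to height one is the method of [AJS, F1, F2]. The fact that $\mathbb V$ kills no nonzero submodule of an ordinary Verma module is familiar from Soergel's theory [S1] and is used in [F3].

Our use of deformation is also related to work on faithful covers [R, Proposition 4.42], [C]. That work compares all extensions on the two sides. Here only the extensions in the direction of the order can be lifted.

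## 2. The definition of $\mathbb V$ and the facts we use

Facts (I)–(III) serve to define $\mathbb V$ and to evaluate it on Verma modules. Fact (IV) is the Kac–Kazhdan theorem.

**(I) The action of $Z$** [F1, Theorem 3.6]. The $R$-algebra $Z$ acts on all objects of $\mathcal O$, commuting with $\mathfrak g$ and with all morphisms. On $M(x)$, the element $z$ acts by $z_x$.

**(II) Projectives** [F1; F2, §2]. For $v\le\nu$, the module $L(v)$ has a projective cover $P^{\le\nu}(v)$ in $\mathcal O^{\le\nu}$. It has a Verma flag with one factor $M(v)$, all other factors being $M(x)$ with $x>v$.

If $\Lambda$ has a smallest element $\lambda$, the modules $P^{\le\nu}(\lambda)$ form an inverse system with surjective transition maps. One defines
$$\mathbb V=\varinjlim_\nu\operatorname{Hom}(P^{\le\nu}(\lambda),-),$$
which equals $\operatorname{Hom}(P^{\le\nu}(\lambda),-)$ on $\mathcal O^{\le\nu}$. Since $P^{\le\nu}(\lambda)$ is finitely generated and projective, $\mathbb V$ is exact and $\mathbb V(M\otimes T)=\mathbb VM\otimes T$.

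Each ordinary Verma module of the block contains $L(\lambda)$ with multiplicity one. Consequently $\mathbb VM(x)\cong R(x)$ [F2, Lemma 3.8, Proposition 3.11]. We fix these isomorphisms, so that $\mathbb V(M(x)\otimes T)=T$.

**(III) Tilting** [S2; F2, §2.6]. Put $\Lambda'=-2\rho-\Lambda$. Tensoring with the semiregular bimodule and dualizing weight spaces gives an anti-equivalence of exact categories $t:\mathcal M_\Lambda\to\mathcal M_{\Lambda'}$, with $tM(x)\cong M(-2\rho-x)$. The same construction is an anti-equivalence over $\mathbb C$. It commutes with $-\otimes\mathbb C$, because the weight spaces being dualized are free of finite rank.

If $\Lambda$ has a largest element, one defines
$$\mathbb V_\Lambda M=(\mathbb V_{\Lambda'}tM)^*,\qquad X^*=\operatorname{Hom}_R(X,R).$$
As in [F3], we suppress the twist by the automorphism $h\mapsto-h$ of $R$, which preserves all the edge congruences.

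**(IV) Kac–Kazhdan in height one.** Call $\{x,y\}$ a *$\mathfrak p$-class* if it is an edge whose label generates $\mathfrak p$. Call $\{x\}$ a $\mathfrak p$-class if $x$ lies on no such edge. A label determines its reflection, so the $\mathfrak p$-classes partition $\Lambda$.

**(a)** *For $M\in\mathcal M$, the localization $M_{\mathfrak p}$ splits functorially into summands indexed by the $\mathfrak p$-classes $B$. The $B$-summand is filtered by modules $M(x)_{\mathfrak p}$ with $x\in B$.*

This is the block decomposition over $R_{\mathfrak p}$ [F1, Proposition 2.8]. Indeed, the linkage condition between $x$ and $x-n\beta$ over $R_{\mathfrak p}$ says that $2(x+\rho,\beta)=n(\beta,\beta)$ and $c_\beta\in\mathfrak p$. Non-criticality then forces $\beta$ to be real.

**(b)** *Let $y<x$ be joined by an edge, let $\mathfrak p=(c_x-c_y)$, and let $k$ be the residue field of $R_{\mathfrak p}$. There is an embedding $M(y)\otimes k\hookrightarrow M(x)\otimes k$.*

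The required singular vector exists at every complex point of the hyperplane defined by $\mathfrak p$, by [KK] (see [KT, Theorem 2.5.1]). Its existence is a determinantal condition, so it also exists at the generic point.

Finally, we use the elementary fact that $\operatorname{Ext}^1_{\mathcal O}(M(x),M(y))=0$ unless $x<y$, which is proved by lifting the highest weight vector. In particular, a module filtered by copies of a single Verma module is their direct sum. The same holds over $R_{\mathfrak p}$ and $Q$.

## 3. Proof of Theorem A

In Steps 1–5, $\Lambda$ has a smallest element $\lambda$.

### Step 1. The functor takes values in $\mathcal V$

Let $M\in\mathcal M$. Each generalized eigenspace of $c$ in $M\otimes Q$ is filtered by copies of a single $M(x)\otimes Q$. Hence
$$M\otimes Q\cong\bigoplus_x\,(M(x)\otimes Q)^{n_x}.\tag{1}$$
The module $\mathbb VM$ is filtered by modules $R(x)$, so it is $R$-free of finite rank. By (1) it is a lattice.

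Let $I$ be open. Reorder a Verma flag of $M$ so that the factors indexed outside $I$ form a submodule. This submodule is the one generated by the weight spaces with weights in $\Lambda\setminus I$. The quotient $M^I$ has a Verma flag indexed in $I$. Exactness of $\mathbb V$ gives
$$\mathbb V(M^I)=(\mathbb VM)^I.\tag{2}$$
The left side is free, so $\mathbb VM\in\mathcal V$.

### Step 2. Descent and full faithfulness

**Lemma 1.** *Let $M\in\mathcal M$, let $T'\subset T$ be $R$-modules, and let $f:N\to M\otimes T$ be a morphism in $\mathcal O$. If $\mathbb Vf$ takes values in $\mathbb VM\otimes T'$, then $f$ takes values in $M\otimes T'$.*

*Proof.* Replacing $T$ by $T/T'$, we may assume $T'=0$. By exactness, it suffices to show that $\mathbb VU\neq0$ for every nonzero cyclic submodule $U\subset M\otimes T$. As $M$ is $R$-free, we may assume that $T$ is finitely generated.

By Krull's intersection theorem, there is a largest $n$ with $U\subset M\otimes\mathfrak m^nT$. Thus $U$ has nonzero image in $M\otimes(\mathfrak m^nT/\mathfrak m^{n+1}T)$. This module is filtered by ordinary Verma modules, so it is free over the domain $U(\mathfrak n^-)$. A vector of maximal weight in the image of $U$ therefore generates an ordinary Verma module $M(y)\otimes\mathbb C$. This is a subquotient of $U$, and $\mathbb V(M(y)\otimes\mathbb C)=\mathbb C\ne0$. ∎

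Taking $0\subset R$ in Lemma 1 shows that $\mathbb V$ is faithful on $\mathcal M$.

For fullness, let $N,M\in\mathcal M$ and let $\varphi:\mathbb VN\to\mathbb VM$ be $Z$-linear. It commutes with $c$, so with respect to (1) it is given by one matrix over $Q$ for each $x$. The same matrices define $f:N\otimes Q\to M\otimes Q$ with $\mathbb Vf=\varphi\otimes Q$. Lemma 1 for $R\subset Q$ gives $f(N)\subset M$. So $\mathbb V$ is full.

### Step 3. Gluing maps lift

We first check that $Z$ separates the $\mathfrak p$-classes, even when the graph is infinite.

**Lemma 2.** *Let $B$ be a $\mathfrak p$-class and $F\subset\Lambda$ a finite set. There is $e\in Z\otimes R_{\mathfrak p}$ with $e_x=1$ for $x\in F\cap B$ and $e_x=0$ for $x\in F\setminus B$.*

*Proof.* Choose a cofinal sequence of bounds $\nu_0\le\nu_1\le\cdots$, with $\nu_0$ above $F\cup\{\lambda\}$. Put $P_n=P^{\le\nu_n}(\lambda)$.

Let $\pi$ be the projection of $(P_0)_{\mathfrak p}$ onto its $B$-summand. For some $r\in R\setminus\mathfrak p$, the map $r\pi$ preserves $P_0$. By projectivity it lifts successively to endomorphisms of $P_1,P_2,\dots$. These define a natural endomorphism of $\mathbb V$, which acts on $\mathbb VM(x)=R$ by a scalar $z_x$. For $x\in F$ we have $z_x=r$ if $x\in B$, and $z_x=0$ otherwise.

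For any edge $\{x,y\}$, naturality with respect to the embedding (IVb) gives $z_x\equiv z_y\bmod(c_x-c_y)$. Hence $z\in Z$. Take $e=z/r$. ∎

**Proposition 3.** *Suppose that $N\in\mathcal M$ has no Verma factor $M(y)$ with $y\ge x$. Then every $Z$-linear map $\varphi:\mathbb VN\to R(x)\otimes Q/R$ equals $\mathbb Vf$ for some $f:N\to M(x)\otimes Q/R$.*

*Proof.* Consider the inclusion
$$Q/R\ \subset\ \bigoplus_{\mathfrak p}Q/R_{\mathfrak p}.$$
As $\mathbb VN$ is finitely generated, only finitely many components $\varphi_{\mathfrak p}$ of $\varphi$ are nonzero. It suffices to lift each of them, because by Lemma 1 the sum of the lifts takes values in $M(x)\otimes Q/R$.

Fix $\mathfrak p$ and extend $\varphi_{\mathfrak p}$ to $\mathbb V(N_{\mathfrak p})$. Let $B$ be the $\mathfrak p$-class of $x$. By (IVa), $N_{\mathfrak p}=N'\oplus N''$, where $N'$ is the $B$-summand and $N''$ is the sum of the others. Lemma 2 gives an element that acts as $0$ on $\mathbb VN''$ and as $1$ on the target. So $\varphi_{\mathfrak p}$ vanishes on $\mathbb VN''$, and we lift it there by zero.

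Suppose $N'\ne0$. The hypothesis on $N$ forces $B=\{x,y\}$ with $y<x$, and $N'$ is a direct sum of copies of $M(y)_{\mathfrak p}$. Put $\alpha=c_x-c_y$, a generator of $\mathfrak p$. Since $\varphi_{\mathfrak p}$ commutes with $c$, its values on $\mathbb VN'$ are killed by $\alpha$. They therefore lie in $\alpha^{-1}R_{\mathfrak p}/R_{\mathfrak p}\cong k$.

By exactness, $\mathbb V$ sends the composite
$$M(y)_{\mathfrak p}\twoheadrightarrow M(y)\otimes k\hookrightarrow M(x)\otimes k$$
to a nonzero map $R_{\mathfrak p}\to k$. Every $R_{\mathfrak p}$-linear map $R_{\mathfrak p}\to k$ is a multiple of this one. So $\varphi_{\mathfrak p}$ lifts on each copy of $M(y)_{\mathfrak p}$. ∎

### Step 4. Essential surjectivity

Let $0\ne X\in\mathcal V$. We use induction on the size of its support. Choose $x$ maximal in the support, and put
$$I=\{y:y\not\ge x\},\qquad Y=X^I,\qquad K=\ker(X\to Y).$$
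The set $I$ is open, so $Y\in\mathcal V$. By induction $Y\cong\mathbb VN$ for some $N\in\mathcal M$, whose Verma factors are then indexed in $I$.

Since $X$ and $Y$ are free and $R$ is local, $K$ is free. Thus $K\cong R(x)^n$ and $K_Q:=K\otimes Q=X_Q^x$. The projection $X\to K_Q$ induces a $Z$-linear map $\varphi:Y\to K_Q/K$, and $X$ is the fibre product
$$X=Y\times_{K_Q/K}K_Q .$$

Apply Proposition 3 to the $n$ components of $\varphi$. This gives $f:N\to M(x)\otimes K_Q/K$ with $\mathbb Vf=\varphi$. Form the same fibre product in $\mathcal O$:
$$M=N\times_{M(x)\otimes K_Q/K}\big(M(x)\otimes K_Q\big).$$
It is an extension of $N$ by $M(x)\otimes K\cong M(x)^n$, so $M\in\mathcal M$. Since $\mathbb V$ is exact, $\mathbb VM\cong X$.

### Step 5. Exact sequences

Let $M_1\to M_2\to M_3$ be short exact in $\mathcal M$, and let $I$ be open. The functor $M\mapsto M^I$ is right exact, by its description through weight spaces. The map $M_1^I\to M_2^I$ is injective over $Q$ by (1), and hence injective. By (2), the image of the sequence is short exact in $\mathcal V$.

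Conversely, suppose that the image of a sequence $M_\bullet=(M_1\to M_2\to M_3)$ is short exact in $\mathcal V$. By faithfulness, $M_\bullet$ is a complex. List the highest weights of its Verma factors as $x_1,\dots,x_m$, without repetition and with smaller weights first. Let $I_j$ be the open set generated by $x_1,\dots,x_j$, with $I_0=\emptyset$.

The complex $M_\bullet$ is filtered by the complexes $\ker(M_\bullet^{I_j}\to M_\bullet^{I_{j-1}})$. Each of these has the form $M(x_j)\otimes T_\bullet$ for a complex $T_\bullet$ of free $R$-modules. Applying $\mathbb V$ and (2) identifies $T_\bullet$ with the kernel of
$$(\mathbb VM_\bullet)^{I_j}\to(\mathbb VM_\bullet)^{I_{j-1}}.$$
This is a surjection of short exact sequences, so $T_\bullet$ is short exact. Hence so is $M_\bullet$.

### Step 6. Blocks with a largest element

The map $x\mapsto-2\rho-x$ identifies the graphs of $\Lambda$ and $\Lambda'$ and reverses the order. By (III) and Steps 1–5, it remains to show that $X\mapsto X^*$ is an anti-equivalence of exact categories between $\mathcal V$ and its version for the reversed order.

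Let $X\in\mathcal V$, let $I$ be open, and put $K_I(X)=\ker(X\to X^I)$. The sequence $0\to K_I(X)\to X\to X^I\to0$ splits over $R$, and its terms are free. Dualizing it gives
$$(X^*)^{\Lambda\setminus I}=K_I(X)^*.$$
The sets $\Lambda\setminus I$ are exactly the open sets for the reversed order, so $X^*$ lies in the required category. By the nine lemma, $K_I$ takes short exact sequences in $\mathcal V$ to short exact sequences of free modules. Thus duality is exact. It is its own inverse, which completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

We use three facts that hold for both kinds of block.

- Lemma 2, which is a statement about $Z$ alone.
- Formula (2), which follows from exactness and $\mathbb VM(x)\cong R(x)$.
- For every morphism $f$ in $\mathcal M$,
$$\mathbb Vf\otimes\mathbb C=0\ \Longrightarrow\ f\otimes\mathbb C=0.\tag{3}$$

If $\Lambda$ has a smallest element, (3) is Lemma 1 for $\mathfrak m\subset R$. The other case follows because $t$ and duality commute with $-\otimes\mathbb C$ and are faithful over $\mathbb C$.

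### Localization

A *sheaf* $\mathscr F$ consists of $R$-modules $\mathscr F^x$ for the vertices, $R$-modules $\mathscr F^E$ killed by the label for the edges, and maps $\mathscr F^x\to\mathscr F^E$ for $x\in E$. Its sections $\Gamma(I,\mathscr F)$ are the families $(m_x)_{x\in I}$ that agree on all edges in $I$.

The *localization* $\mathscr LX$ of $X\in\mathcal V$ has stalks $X^x$. On an edge $E=\{x,y\}$ it is the pushout of $X^x\leftarrow X^{\{x,y\}}\to X^y$. This agrees with the definition in [F3], since $1$ and $c$ span the structure algebra of an edge. Two elements $m_x,m_y$ agree on $E$ exactly when $(m_x,m_y)\in X^{\{x,y\}}$.

Let $I$ be open. Lemma 2 gives $(X^I)_{\mathfrak p}=\bigoplus_B(X^{B\cap I})_{\mathfrak p}$, where $B$ runs over the $\mathfrak p$-classes. So every section over $I$ lies in $\bigcap_{\mathfrak p}(X^I)_{\mathfrak p}$, which equals $X^I$ because $X^I$ is free. Therefore
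$$\Gamma(I,\mathscr LX)=X^I.\tag{4}$$
In particular, $X$ is the module of global sections. It surjects onto every stalk and edge module, so a morphism out of $\mathscr LX$ is determined by its effect on $X$. Hence $\mathscr L$ is fully faithful on $\mathcal V$.

### Projectives

Let $J=\{x\in\Lambda:x\le\nu\}$ and $v\in J$. The Braden–MacPherson sheaf $\mathscr B=\mathscr B(v)$ on $J$ [BM] is determined up to isomorphism by the following recursive conditions.

1. $\mathscr B^v\cong R$, and $\mathscr B^x=0$ unless $x\ge v$.
2. For an edge $E=\{y<x\}$ with label $\alpha$, the map $\mathscr B^y\to\mathscr B^E$ is onto with kernel $\alpha\mathscr B^y$.
3. For $x>v$, the map $\mathscr B^x\to\bigoplus_{E=\{y<x\}}\mathscr B^E$ is a projective cover of the image of $\Gamma(\{y:y<x\},\mathscr B)$.

Put $P=P^{\le\nu}(v)$ and $X=\mathbb VP$. We verify these conditions for $\mathscr LX$ on $J$. Condition 1 follows from (II).

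*The stalks are free.* This is a form of the Nakayama argument in [F3, Proposition 7.2]. For $x\in J$, Theorem A gives
$$H:=\operatorname{Hom}(P,M(x))=\operatorname{Hom}_R(X^x,R).$$
Projectivity gives $H\otimes\mathbb C=\operatorname{Hom}(P,M(x)\otimes\mathbb C)$. By (3), a minimal generating set $\ell_1,\dots,\ell_n$ of $H$ therefore reduces to linearly independent forms on $X^x\otimes\mathbb C$. So $(\ell_i):X^x\to R^n$ is onto, by Nakayama's lemma. It is injective because linear forms separate the elements of a finitely generated torsion-free module.

*Condition 2.* The map $X^y\to(\mathscr LX)^E$ is onto, with kernel $\{m_y:m\in X,\ m_x=0\}$. Applying $c-c_x$ to $X$ shows that this kernel contains $\alpha X^y$.

For the converse, put
$$D=\{(a,b)\in R(y)\oplus R(x):a\equiv b\bmod\alpha\}.$$
The projection $D\to R(y)$ fits into a short exact sequence $R(x)\to D\to R(y)$ in $\mathcal V$. By Theorem A and the projectivity of $P$, every form $\ell:X^y\to R$, viewed as a map $X\to R(y)$, lifts to $D$. The second component of the lift factors through $X^x$. So $m_x=0$ implies $\ell(m_y)\in\alpha R$ for every $\ell$. Since $X^y$ is free, $m_y\in\alpha X^y$.

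*Condition 3.* By (4), the modules $X^x$ and $\Gamma(\{y:y<x\},\mathscr LX)$ have the same image in the sum of the edge modules, namely the image of $X$. It remains to show that the kernel of the map on $X^x$ lies in $\mathfrak mX^x$.

Let $a$ be in this kernel, and put $I=\{y:y\le x\}$. Extended by zero, $a$ is a section over $I$, so it lies in $X^I$ by (4). Suppose $a\notin\mathfrak mX^x$. Then some form on the free module $X^x$ sends $a$ to $1$. This makes $R(x)$ a direct summand of $X^I=\mathbb V(P^I)$.

By Theorem A, $M(x)$ is then a direct summand of $P^I$, so $L(x)$ is a quotient of $P$. This is impossible for $x>v$, since $P$ is the projective cover of $L(v)$.

Hence $\mathscr L\,\mathbb VP^{\le\nu}(v)\cong\mathscr B(v)$ on $J$. ∎

## References

Statement numbers in [F2], [F3], [KT] and [R] refer to the arXiv versions.

[AJS] H. H. Andersen, J. C. Jantzen, W. Soergel, *Representations of quantum groups at a $p$-th root of unity and of semisimple groups in characteristic $p$: independence of $p$*, Astérisque 220 (1994).

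[BM] T. Braden, R. MacPherson, *From moment graphs to intersection cohomology*, Math. Ann. 321 (2001), 533–551.

[C] T. Cruz, *On Noetherian algebras, Schur functors and Hemmer–Nakano dimensions*, arXiv:2208.00291.

[F1] P. Fiebig, *Centers and translation functors for the category $\mathcal O$ over Kac–Moody algebras*, Math. Z. 243 (2003), 689–717.

[F2] P. Fiebig, *The combinatorics of category $\mathcal O$ over symmetrizable Kac–Moody algebras*, Transform. Groups 11 (2006), 29–49; arXiv:math/0305378.

[F3] P. Fiebig, *Sheaves on moment graphs and a localization of Verma flags*, Adv. Math. 217 (2008), 683–712; arXiv:math/0505108.

[F4] P. Fiebig, *Moment graphs in representation theory and geometry*, arXiv:1308.2873.

[J] J. C. Jantzen, *Moment graphs and representations*, Séminaires et Congrès 24, Société Mathématique de France.

[KK] V. G. Kac, D. A. Kazhdan, *Structure of representations with highest weight of infinite-dimensional Lie algebras*, Adv. Math. 34 (1979), 97–108.

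[KT] M. Kashiwara, T. Tanisaki, *Kazhdan–Lusztig conjecture for symmetrizable Kac–Moody Lie algebras III: positive rational case*, Asian J. Math. 2 (1998); arXiv:math/9812053.

[R] R. Rouquier, *$q$-Schur algebras and complex reflection groups*, Moscow Math. J. 8 (2008), 119–158; arXiv:math/0509252.

[S1] W. Soergel, *Kategorie $\mathcal O$, perverse Garben und Moduln über den Koinvarianten zur Weylgruppe*, J. Amer. Math. Soc. 3 (1990), 421–445.

[S2] W. Soergel, *Character formulas for tilting modules over Kac–Moody algebras*, Represent. Theory 2 (1998), 432–448.
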